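\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\leb}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{A total variation Breuer--Major theorem\\ without regularity assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X_k)$ be a stationary Gaussian sequence and $f$ a square integrable function satisfying the hypotheses of the Breuer--Major theorem. Angst, Dalmao and Poly showed that $n^{-1/2}\sum_{k\le n}f(X_k)$ converges in total variation if $f\in\mathbb D^{1,2}$. We give a necessary and sufficient condition for this convergence, with no regularity imposed on $f$, whenever the spectral measure is not purely singular. This proviso is automatic for Hermite ranks one and two. The condition is Prokhorov's condition for independent summands, together with an aperiodicity condition which can fail only if $f$ is a polynomial plus a lattice valued function. An example shows that aperiodicity cannot be omitted. For rank $d\ge3$ and an arbitrary spectral measure, we replace $\mathbb D^{1,2}$ by $\mathbb D^{1,p}$ for any $p>2d/(d+2)$.
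\end{abstract}

\section{Framework and main results}

Throughout, $X=(X_k)_{k\ge1}$ is a stationary Gaussian sequence whose terms have the standard normal law $\gamma$. Its correlation function $\rho$ and its spectral measure $\mu$ are related by $\rho(k)=\int_\T\zeta^k\mu(d\zeta)$, where $\T$ is the unit circle. We write $\leb$ for the normalized Lebesgue measure on $\T$. A real function $f\in L^2(\gamma)$ has Hermite rank $d$ if its expansion in Hermite polynomials is $f=\sum_{m\ge d}c_mH_m$ with $c_d\ne0$. The space $\mathbb D^{1,p}$ consists of the locally absolutely continuous functions with $f,f'\in L^p(\gamma)$. We put
\[
T_n:=\sum_{k=1}^nf(X_k),\qquad S_n(f):=\frac{T_n}{\sqrt n}.
\]

\begin{thm}[Breuer and Major \cite{BM83}]\label{thm.bm}
Let $f\in L^2(\gamma)$ have Hermite rank $d\ge1$ and let $\rho\in\ell^d$. Then $\var S_n(f)\to\sigma^2:=\sum_{m\ge d}m!\,c_m^2\sum_{k\in\Z}\rho(k)^m$, and $S_n(f)$ converges in distribution to $\mathcal N(0,\sigma^2)$.
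\end{thm}

We denote by (BM) the hypotheses of this theorem together with $\sigma^2>0$, and we ask when
\begin{equation}\tag{TV}
d_{\mathrm{TV}}\left(\frac{S_n(f)}{\sqrt{\var S_n(f)}},\mathcal N(0,1)\right)\xrightarrow[n\to\infty]{}0 .
\end{equation}
For independent $X_k$, Prokhorov \cite{Pro52} proved that (TV) is equivalent to the following condition.
\begin{itemize}
\item[(P)] Some convolution power of the law of $f(X_1)$ has a nonzero absolutely continuous part.
\end{itemize}
For dependent sequences the question has been studied with Malliavin calculus, and therefore for differentiable $f$. Rates of convergence are given in \cite{KN19,NPY19,NZ21,NNP21}, and uniform convergence of densities for polynomial $f$ in \cite{HNTX15}. The weakest regularity assumption that we know of is the following.

\begin{thm}[Angst, Dalmao and Poly \cite{ADP}]\label{thm.adp}
Under {\rm(BM)}, if $f\in\mathbb D^{1,2}$, then {\rm(TV)} holds.
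\end{thm}

The extra hypotheses in the functional form of Theorem \ref{thm.bm} were recently removed \cite{MPZ26,MZ26}. One might likewise expect Prokhorov's theorem to remain true under (BM), but it does not. Take
\[
X_k=\frac{\xi_k-\xi_{k-1}}{\sqrt2},\qquad f(x)=x+\operatorname{sign}(x),
\]
with independent standard normal $\xi_k$. Then (BM) holds with $d=1$ and $\sigma^2=1+\frac4\pi\arcsin(-\frac12)=\frac13$, and $f(X_1)$ has a density. However $T_n\equiv(\xi_n-\xi_0)/\sqrt2$ modulo $1$, so $\E e^{2\pi iT_n}=e^{-2\pi^2}$ for all $n$. This rules out (TV), which obviously implies the following aperiodicity condition.
\begin{itemize}
\item[(A)] For every $t\ne0$, $\E e^{itT_n}\to0$ as $n\to\infty$.
\end{itemize}
Obstructions of this kind are familiar from local limit theorems for dynamical systems, see e.g.\ \cite{AD01}. Our main result says that there is no other obstruction.

\begin{thm}\label{thm.main}
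Assume {\rm(BM)}, and assume that $\mu$ is not singular with respect to $\leb$. Then
\[
{\rm(TV)}\iff{\rm(P)}\text{ and }{\rm(A)}.
\]
Moreover, {\rm(A)} holds unless there are $a>0$ and a polynomial $P$ such that
\begin{equation}\label{eq.exc}
f-P\in a\Z\quad\text{almost everywhere},\qquad\liminf_{n\to\infty}\var\sum_{k=1}^nP(X_k)<\infty .
\end{equation}
\end{thm}

The assumption on $\mu$ holds whenever $X$ has a spectral density. In particular it follows from (BM) if $d\le2$. The density may be unbounded and may vanish on a large set, so $X$ may be deterministic in the sense of prediction theory.

\begin{cor}\label{cor}
In the setting of Theorem \ref{thm.main}, {\rm(TV)} is equivalent to {\rm(P)} if $f$ is continuous. The same is true for arbitrary $f$ if $\mu\ge c\,\leb$ near $1$ for some $c>0$, for instance if $\rho\in\ell^1$ and $\sum_{k\in\Z}\rho(k)>0$. In particular, {\rm(TV)} holds for every locally absolutely continuous $f$.
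\end{cor}

Indeed, for continuous $f$, \eqref{eq.exc} makes $f-P$ constant, which contradicts $\sigma^2>0$. If $\mu$ dominates a multiple of $\leb$ near $1$, so does each of its convolution powers. The variance in \eqref{eq.exc} then grows at least linearly unless $P$ is constant, and a constant $P$ contradicts (P). Finally, a nonconstant locally absolutely continuous $f$ satisfies (P), because $\{f'\ne0\}$ has positive measure.

We do not know whether Theorem \ref{thm.main} holds for singular $\mu$, a case which can occur only for $d\ge3$. There we prove the following weaker statement. Together with Corollary \ref{cor}, it weakens the hypothesis of Theorem \ref{thm.adp} for every rank and every correlation function.

\begin{thm}\label{thm.sing}
Assume {\rm(BM)} with $d\ge3$. If $f\in\mathbb D^{1,p}$ for some $p>2d/(d+2)$, then {\rm(TV)} holds.
\end{thm}

Theorem \ref{thm.main} is proved in Section \ref{sec.proof} and Theorem \ref{thm.sing} in Section \ref{sec.sing}. In the first of these there is no gradient to integrate by parts with, and in general one cannot resample one $X_k$ while fixing the others. We estimate $\E\prod_kg(X_k)$ directly, for $g=e^{itf}$, in two complementary ways:\\
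$i)$ it is exponentially small in $n$ unless $g$ is close to a polynomial phase, in the sense of a Gowers type norm, see Section \ref{sec.gowers};\\
$ii)$ up to an exponentially small error, it is smaller than any power of the scale on which $g$ oscillates, see Sections \ref{sec.mod}--\ref{sec.decay}.

The first estimate adapts the generalized von Neumann inequality of \cite{Gow01,GT10}, and Lemma \ref{lem.mod} is in the spirit of \cite{ET12}. The second exploits the fact that the sum has a first term. It is related to Szeg\H{o}'s theorem on power series with finitely many distinct coefficients, see \cite{BSW17}, and it uses the weighted Fekete points of potential theory \cite{ST97}.

\section{Proof of the main result}\label{sec.proof}

Constants $c,C>0$ may depend on $\rho$, on $f$ and on the parameters declared fixed, but on nothing else. The letter $\xi$, with or without indices, denotes standard normal variables independent of each other and of everything else. A \emph{phase} is a Borel function $g:\R\to\T$, and we write $g^x:=g(\cdot+x)$.

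\subsection{Splitting the sequence, and a few tools}

As $\mu$ is not singular, $\mu\ge2v\mathbf 1_E\leb/\leb(E)$ for some $v>0$ and some symmetric set $E$ of positive measure. We replace $X$ by $X/\sqrt v$ and $f$ by $f(\sqrt v\,\cdot)$, which leaves $T_n$ unchanged and keeps $f$ in $L^2(\gamma)$. We may then assume that
\[
X=Y+Z,
\]
where $Y$ and $Z$ are independent centered stationary Gaussian sequences, $Z\neq0$, and $Y$ has spectral measure $\mathbf 1_E\leb/\leb(E)$. The covariance $\rho_Y$ is in $\ell^2$, so that of $Z$ is in $\ell^{d'}$ with $d'=\max(d,2)$. For a finite set $I$, the covariance matrix $R_I$ of $(Y_k)_{k\in I}$ satisfies $R_I\le p\,\Id$, where in this section $p:=2/\leb(E)$.

We shall use three published results.
\begin{itemize}
\item[(H)] \cite[Theorem 1]{CDP15}. Let $V^1,\dots,V^n$ be jointly Gaussian vectors whose joint covariance matrix is at most $p'$ times its block diagonal part. Then $\E\prod_b|u_b(V^b)|\le\prod_b\|u_b(V^b)\|_{p'}$ for all Borel functions $u_b$.
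\item[(K)] \cite[Theorem 6.1]{MSS15}. For each $\eps>0$ there is $r$ such that the index set of any Hermitian matrix $A$ with zero diagonal can be split into $r$ classes whose principal submatrices have norm at most $\eps\|A\|$.
\item[(N)] \cite{Naz93}. If a polynomial $Q$ has $m$ nonzero terms and $E'\subset\T$ has positive measure, then $\sup_\T|Q|\le(14/\leb(E'))^{m-1}\sup_{E'}|Q|$.
\end{itemize}
Applying (N) to the part of $E$ where $|Q|^2$ is at most twice its mean over $E$, we get
\begin{equation}\label{eq.naz}
R_I\ge c^{|I|}\,\Id .
\end{equation}
We also need two elementary facts. If $W$ is Gaussian with variance at least $1/2$ and $0\le u\le1$, then
\begin{equation}\label{eq.shift}
|\E u(W+h)-\E u(W)|\le|h|,\qquad \E u(W+h)\le C\sqrt{\E u(W)}\quad\text{for }|h|\le1 .
\end{equation}
Next, on $\R^q$, let $\gamma_s=\mathcal N(0,s^2\Id)$. Fix an even Schwartz function $\kappa$ with $\mathbf 1_{|a|\le1}\le\hat\kappa(a)\le\mathbf 1_{|a|\le2}$, and put $\kappa_\lambda=\lambda^q\kappa(\lambda\,\cdot)$. The \emph{spectrum} of a bounded function is the support of its Fourier transform. Then
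\begin{equation}\label{eq.high}
\|u*\gamma_s\|_\infty\le Ce^{-s\lambda}\|u\|_\infty\quad\text{if $u$ has spectrum in }\{|a|\ge\lambda\}.
\end{equation}
Indeed, we may take $s=1$ and $\lambda\ge1$. Then $u*\gamma_1=u*(\gamma_1-\gamma_1*\kappa_{\lambda/4})$, and the Fourier transform of the last kernel is $O(e^{-\lambda})$ in every Sobolev norm.

Most of the time we condition on $Z$. We call a real sequence $(z_k)_{k\ge1}$ \emph{$n_0$-regular} if, for all $n\ge n_0$,
\begin{itemize}
\item[(R1)] $\max_{k\le n}|z_k|\le\log n$ and $\sum_{k\le n}|z_k|\le M_0n$;
\item[(R2)] each of $[-1,0]$ and $[0,1]$ contains at least $n/M_0$ of $z_1,\dots,z_n$;
\item[(R3)] $\#\{k\le n:\pm z_k\ge j\}\le M_0\,\#\{k\le n:\pm z_k\in[j,j+1]\}$ for each sign and all integers $j\ge0$.
\end{itemize}

\begin{lem}\label{lem.reg}
For a suitable constant $M_0$, almost surely $Z$ is $n_0$-regular for some $n_0$.
\end{lem}

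\begin{proof}
(R1) and (R2) follow from the Borel--Cantelli lemma and the ergodic theorem. For (R3), put $\tau_j=\mathbb P(Z_1\ge j)$ and $N_j(n)=\#\{k\le n:Z_k\ge j\}$, and note that $\tau_{j+1}\le e^{-c(j+1)}\tau_j$. The Hermite coefficients of order less than $d'$ of $\mathbf 1_{Z_1\ge j}$ are $O((1+j)^{d'}\tau_j)$. H\"older's inequality therefore gives
\[
\var N_j(n)\le Cn\tau_j+C(1+j)^{2d'}\tau_j^2\,n^{2-1/d'}.
\]
Let $n$ run through the integers $\lfloor(1+\eps)^l\rfloor$, and let $n^-$ be the preceding one. Let $j(n)\asymp\sqrt{\log n}$ be the first $j$ with $n\tau_j<\log^3n$. By the inequalities of Chebyshev and Markov, with probability $1-O(\log^{-2}n)$ we have $N_{j(n)+1}(n)=0$ and, for all $j<j(n)$,
\[
N_j(n^-)\ge(1-2\eps)n\tau_j,\qquad N_{j+1}(n)\le(e^{-c}+\eps)n\tau_j .
\]
Almost surely this holds for all large $l$. For small $\eps$, monotonicity then gives $N_{j+1}(n')\le(1-1/M_0)N_j(n')$ for all $j\ge0$ and all large $n'$. The other sign is symmetric.
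\end{proof}

\subsection{A Gowers type inequality}\label{sec.gowers}

Given $r\ge1$ and $\eta>0$ with $r\eta^2\le1/2$, let $W\sim\mathcal N(0,1-r\eta^2)$ and $W_v=W+\eta\sum_{j=1}^r\xi_{j,v_j}$ for $v\in\{0,1\}^r$. Each $W_v$ has law $\gamma$. For a phase $g=e^{i\psi}$ we define
\[
\square\psi:=\sum_v(-1)^{|v|}\psi(W_v),\qquad D(g):=\E[1-\cos\square\psi]=\tfrac12\E|e^{i\square\psi}-1|^2 .
\]
Thus $D(\bar g)=D(g)$ and $\sqrt{D(gg')}\le\sqrt{D(g)}+\sqrt{D(g')}$. The next lemma fixes $r$ and $\eta$.

\begin{lem}\label{lem.gowers}
There are $r$, $\eta$ and $c$ such that, for all finite sets $I$ and all phases $g_k$,
\[
\Big|\E\prod_{k\in I}g_k(Y_k)\Big|\le\exp\Big(-c\sum_{k\in I}D(g_k)\Big).
\]
\end{lem}

\begin{proof}
Write $\max_{k\ne0}\rho_Y(k)^2=1-3\eps$, where $\eps>0$, and choose $M$ with $\sum_{|k|\ge M/2}\rho_Y(k)^2\le\eps$. By (K), we can split $I$ into a fixed number of possibly empty classes $I_1,\dots,I_r$, each contained in a residue class modulo $M$, such that $R_{I_j}\ge(1-\eps)\Id$. For $k\notin I_j$, the projection of $Y_k$ on the span of $(Y_l)_{l\in I_j}$ has variance at most $(1-2\eps)/(1-\eps)\le1-\eps$. So the covariance matrix of the residuals of these $Y_k$ has diagonal entries at least $\eps$ and norm at most $p$. By (K) again, $I\setminus I_j$ splits into boundedly many classes on which this matrix is at least $\frac\eps2\Id$.

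The common refinement of all these partitions has boundedly many classes $\Lambda$, and
\[
R_{\Lambda\cup I_j}\ge c_1\Id\qquad\text{for all $\Lambda$ and $j$,}
\]
with a constant $c_1\in(0,1]$. This is clear if $\Lambda\subset I_j$. Otherwise, a linear combination of unit variance has its coefficients on $\Lambda$ bounded in $\ell^2$, by the bound on the residuals, and hence also those on $I_j$.

Fix $\Lambda$ and take $\eta^2=c_1/(2r)$. Let $\xi_j$ be a standard Gaussian vector indexed by $\Lambda$, extended by zero to $B_j=\Lambda\cup I_j$. Put $V_j=\eta R_{I,B_j}R_{B_j}^{-1}\xi_j$, where $R_{I,B_j}$ is the corresponding block of $R_I$. Then $V_j$ equals $\eta\xi_j$ on $\Lambda$, vanishes on $I_j\setminus\Lambda$, and has covariance at most $R_I/(2r)$. Hence $(Y_k)_{k\in I}$ has the law of $V_0+V_1+\dots+V_r$, for an independent centered Gaussian vector $V_0$ with covariance at most $R_I$.

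The factors indexed by $I_j\setminus\Lambda$ do not depend on $\xi_j$. Given $V_0$, we apply the Cauchy--Schwarz inequality $r$ times. The $j$-th application removes these factors and duplicates $\xi_j$. We obtain
\[
\Big|\E\prod_{k\in I}g_k(Y_k)\Big|^{2^r}\le\E\prod_{k\in\Lambda}u_k(V_{0,k}),\qquad u_k(x):=\E[e^{i\square\psi_k}\mid W=x]\in[0,1],
\]
where $g_k=e^{i\psi_k}$. For $k\in\Lambda$, $V_{0,k}$ has the law of $W$. By (H) with exponent $2p$, the right-hand side is at most $\prod_{k\in\Lambda}(1-D(g_k))^{1/(2p)}$. It remains to choose the class $\Lambda$ which maximizes $\sum_\Lambda D(g_k)$.
\end{proof}

If $\pm z\in[0,1]$, the density of $W+z$ is at least $c$ times that of $W$ on $\R_\pm$. Therefore, when $Z$ satisfies (R2) at time $n$, we have $\sum_{k\le n}D(g^{Z_k})\ge cnD(g)$, and so
\begin{equation}\label{eq.gowers}
\Big|\E\Big[\prod_{k\le n}g(X_k)\Bigm|Z\Big]\Big|\le e^{-cnD(g)} .
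\end{equation}

\subsection{Stability under small translations}\label{sec.mod}

Let $\|\cdot\|$ be the norm of $L^2(\gamma)$, and let $[x]=\operatorname{dist}(x,2\pi\Z)$. For $g=e^{i\psi}$, the modulus
\[
\omega(g,h):=\big\|[\psi(\cdot+h)-\psi]\big\|
\]
is continuous in $h$ and comparable to $\|g^h-g\|$. Let $L(g)$ be the least $L\ge1$ such that $\omega(g,h)\le\eps_0$ for all $|h|\le1/L$. The constant $\eps_0>0$ is fixed, and small enough for the next proof and for \eqref{eq.eps0} below.

\begin{lem}\label{lem.mod}
For every phase $g$ and every $h$, we have $\omega(g,h)^2\le CD(g)+CL(g)|h|$.
\end{lem}

\begin{proof}
Let $\psi\in L^2(\gamma)$ have Hermite components $\psi_m$, and put $Q=\sum_{m<r}\psi_m$. Then
\[
\E(\square\psi)^2=2^r\sum_m\|\psi_m\|^2\sum_{j=0}^r(-1)^j\binom rj(1-j\eta^2)^m .
\]
The inner sum is the probability that $m$ independent trials hit each of $r$ disjoint events of probability $\eta^2$. It is nondecreasing in $m$ and positive for $m\ge r$. Hence
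\begin{equation}\label{eq.gap}
\|\psi-Q\|^2\le C\,\E(\square\psi)^2 .
\end{equation}
Suppose now that $|\psi|\le\pi$. If $|\square\psi|>\pi+1$, then $|\psi(W_v)|\ge2^{-r}$ for at least two vertices $v$. The correlation of two distinct $W_v$ lies in $[0,1-\eta^2]$. By (H) and Markov's inequality, this event has probability at most $C\|\psi\|^{2\theta}$, with $\theta=2/(2-\eta^2)\in(1,2)$. Outside it, $(\square\psi)^2\le C(1-\cos\square\psi)$. Thus
\[
\|\psi-Q\|\le C\sqrt{D(e^{i\psi})}+C\|\psi\|^\theta .
\]
We apply this with $e^{i\psi}=g^h\bar g$ and $|h|\le1/L(g)$. Then $\|\psi\|=\omega(g,h)\le\eps_0$, and $D(e^{i\psi})\le4D(g)+C|h|$ by \eqref{eq.shift}. Since $Q$ has bounded degree, $\|Q(\cdot+h)-Q\|\le C|h|$. Since $[x]\ge|x|-x^2$, also $\|[2Q]\|\ge2\|Q\|-C\|Q\|^2$. Using \eqref{eq.shift} for $[\psi-Q]^2$, we get
\begin{align*}
\omega(g,2h)=\big\|[\psi+\psi(\cdot+h)]\big\|&\ge\|[2Q]\|-2\|\psi-Q\|-C\sqrt{|h|}\\
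&\ge\tfrac32\,\omega(g,h)-C\sqrt{D(g)+|h|},
\end{align*}
provided $\eps_0$ is small. We iterate up to the first $j$ with $2^j|h|>1/L(g)$. Since $2/3<2^{-1/2}$, this yields $\omega(g,h)\le\pi2^{-j/2}+C\sqrt{D(g)+|h|}$, as required. The case $|h|>1/L(g)$ is trivial.
\end{proof}

\begin{lem}\label{lem.sum}
If $z$ is $n_0$-regular and $l\ge n_0$, then for every phase $g$ and every $h$,
\[
\sum_{k\le l}\omega(g^{z_k},h)^2\le C\sum_{k\le l}D(g^{z_k})+Cl^CL(g)|h| .
\]
\end{lem}

\begin{proof}
By symmetry we only treat the indices with $z_k\ge0$. For $|x-y|\le1$, \eqref{eq.shift} gives $D(g^x)^2\le CD(g^y)$ and $\omega(g^y,h)^2\le C\omega(g^x,h)$. By Lemma \ref{lem.mod}, there is thus $c_0>0$ such that $D(g^x)\le c_0$ implies $L(g^y)\le CL(g^x)$. Let $j\in\{0,1,\dots,\infty\}$ be the first integer with $D(g^j)>c_0$.

If $z_k<j$, then $L(g^{z_k})\le C^{1+z_k}L(g)\le Cl^CL(g)$ by (R1), and Lemma \ref{lem.mod} applies. On the other hand $D(g^y)\ge c$ for $y\in[j,j+1]$. By (R3), the number of indices with $z_k\ge j$ is at most $C\sum_{k\le l}D(g^{z_k})$, and each contributes at most $\pi^2$.
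\end{proof}

The next lemma will allow us to add a little white noise to $Y$.

\begin{lem}\label{lem.stab}
Fix $K\ge1$. There is $A\ge1$ such that the following holds for large $N$. Let $|I|\le e^{KN}$, and let the phases $g_k$ satisfy $\sum_{k\in I}\omega(g_k,h)^2\le KN$ for all $|h|\le e^{-KN}$. Then
\[
\Big|\E\prod_{k\in I}g_k(Y_k+x_k)-\E\prod_{k\in I}g_k(Y_k)\Big|\le e^{-KN}\qquad\text{whenever }\max_k|x_k|\le e^{-AN}.
\]
\end{lem}

\begin{proof}
We translate the factors one at a time. By \eqref{eq.shift}, the hypothesis persists with $2KN$ in place of $KN$. Put $\lambda=e^{(A-3K)N}$. Translating $g_k*\kappa_\lambda$ by $x_k$ changes it by $O(e^{-3KN})$ uniformly. So it suffices to prove that
\begin{equation}\label{eq.one}
\Big|\E\Big[u(Y_k)\prod_{j\ne k}g_j(Y_j)\Big]\Big|\le Ce^{-3KN}
\end{equation}
when $|u|\le1$ and $u$ has spectrum in $\{|a|\ge\lambda\}$. Let $s=e^{-2KN}$ and $\tilde g_j=g_j*\gamma_s$. The expectation in \eqref{eq.one} is the value at $\zeta=1$ of the polynomial
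\[
F(\zeta)=\E\Big[u(Y_k)\prod_{j\ne k}\big(\tilde g_j+\zeta(g_j-\tilde g_j)\big)(Y_j)\Big].
\]
Its $j$-th factor has modulus $|1+(\zeta-1)y_j|$, where $y_j=1-\tilde g_j\bar g_j$. Both $\|y_j\|^2$ and $|\operatorname{Re}\int y_j\,d\gamma|$ are at most $\E\,\omega(g_j,s\xi)^2$, and the sum of these quantities over $j$ is $O(N)$. Also $\operatorname{Im}\int y_j\,d\gamma=O(s)$, because $(\xi',\xi'+s\xi)$ is within $O(s)$ in total variation of the exchangeable pair $(\xi'-s\xi/2,\xi'+s\xi/2)$. For bounded $y$ we have $|1+y|^p\le1+p\operatorname{Re}y+C|y|^2$. So (H) gives $|F|\le e^{CN}$ on $|\zeta|=3$. By Cauchy's estimates, the terms of degree at least $m=\lceil C'N\rceil$ contribute $O(e^{-3KN})$ to $F(1)$, where $C'$ does not depend on $A$.

The other terms form a sum of at most $e^{CN^2}$ expectations. In each of them, the factors outside a set $S\ni k$ with $|S|\le m$ are the $\tilde g_j(Y_j)$, which may be replaced by $g_j(Y_j+s\xi_j)$. The vector $(Y_j+s\xi_j\mathbf 1_{j\notin S})_{j\in I}$ has covariance at least $b^2\Id$, with $b=sc^m$. Indeed, a combination of unit variance has coefficients of norm at most $1/s$ outside $S$, and then of norm at most $C^m/s$ on $S$, by \eqref{eq.naz}. We can therefore split off an independent $\mathcal N(0,b^2)$ variable from the $k$-th coordinate. By \eqref{eq.high}, each expectation is at most $C2^me^{-b\lambda}$. Choosing $A$ so that $b\lambda\ge e^N$ proves \eqref{eq.one}.
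\end{proof}

\subsection{High frequencies near the boundary}\label{sec.bdry}

The following proposition is the heart of the proof. A high frequency near the beginning of a product can be compensated by the other factors only if the sizes of many frequencies follow a prescribed nonconstant profile. When the factors come from a bounded list, such profiles have superexponentially small weight.

\begin{prop}\label{prop.bdry}
Fix integers $q,M,K\ge1$ and $\eps\in(0,1)$. The following holds for all large integers $N$, uniformly in $n\ge1$. Let $s\in[0,1]$ be such that $(Y_k+s\xi_k)_{k\le qn}$ has covariance at least $e^{-2MN}\Id$. Let $z$ satisfy $\sum_{k\le l}|z_k|\le Ml$ for all $l\ge N$, and put
\[
V^b=(Y_k+s\xi_k+z_k)_{q(b-1)<k\le qb}.
\]
Let $G_1,\dots,G_n:\R^q\to\mathbb C$ be Borel functions, at most $M$ of them distinct, with $|G_b|\le M$ for all $b$ and $|G_b|\le1$ for $b>MN$. If some $G_b$ with $b\le MN$ has spectrum in $\{|a|\ge e^{\eps N}\}$, then
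\[
\Big|\E\prod_{b\le n}G_b(V^b)\Big|\le e^{-KN}.
\]
\end{prop}

\begin{proof}
Suppose that this fails along a sequence $N\to\infty$. We pass to subsequences freely. A quantity is called negligible if it is $O(e^{-K'N})$ for every $K'$.

\medskip\noindent\emph{Step 1: localization.}
By Fatou's theorem on radial limits, the open unit disc contains a closed disc $\mathcal D$, whose center $w$ satisfies $|w|^{qM}\ge e^{-\eps/8}$, on which the harmonic measure of $\T\setminus E$ is at most $\eps/(8M)$. For $a\in\R^{qn}$, put $P_a(\zeta)=\sum_ka_k\zeta^k$, and let $\varsigma$ be the standard deviation of $\sum_k a_k(Y_k+s\xi_k)$. Then $\|P_a\|_{L^2(E)}\le\varsigma$ and $\|P_a\|_{L^2(\T)}=|a|\le e^{MN}\varsigma$. The subharmonicity of $\log|P_a|$ and Jensen's inequality give $|P_a|\le Ce^{\eps N/8}\varsigma$ on $\mathcal D$. For a large fixed integer $M_1\ge M$, the terms with $k>qM_1N$ contribute at most $\varsigma$ to $P_a$ on $\mathcal D$.

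Put $n'=\min(n,M_1N)$, and let $\Sigma$ be the conditional covariance of $(V^b)_{b\le n'}$ given $(V^b)_{n'<b\le n}$. For $a\in\R^{qn'}$, the number $a^\top\Sigma a$ is the minimum of $\varsigma^2$ over all extensions of $a$ to $\R^{qn}$. Hence
\begin{equation}\label{eq.loc}
\Sigma\ge e^{-2MN}\Id,\qquad\sup_{\mathcal D}|P_a|\le Ce^{\eps N/8}(a^\top\Sigma a)^{1/2}.
\end{equation}
We write $F=\prod_{b>n'}G_b(V^b)$, so that $|F|\le1$. From now on $b\le n'$.

\medskip\noindent\emph{Step 2: frequency decomposition.}
We multiply each $G_b$ by $\kappa(e^{-N^{3/2}}x)/\kappa(0)$ and keep the same notation. The resulting error is negligible, the spectra grow by less than $1$, and now $\|G_b\|_{L^1(dx)}\le e^{CN^{3/2}}$. Let $J=\lfloor N^{1/3}\rfloor$ and $\lambda_j=e^{jN/J}$ for $0\le j\le3MJ$. Put
\[
\Delta_0G=G*\kappa_1,\qquad\Delta_jG=G*(\kappa_{\lambda_j}-\kappa_{\lambda_{j-1}})\quad(j\ge1).
\]
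For $j\ge1$, the spectrum of $\Delta_jG$ lies in $\{\lambda_{j-1}\le|a|\le2\lambda_j\}$. By \eqref{eq.high} and \eqref{eq.loc}, replacing each $G_b$ in turn by $\sum_j\Delta_jG_b$ makes a negligible error. We expand the product into the terms
\[
\E\Big[F\prod_b\Delta_{j_b}G_b(V^b)\Big],
\]
indexed by at most $e^{CN\log N}$ \emph{patterns} $(j_b)$. A pattern is \emph{resonant} if there is $a=(a^b)\in\R^{qn'}$ with $a^\top\Sigma a\le N^3$ and with each $a^b$ in the spectrum of $\Delta_{j_b}G_b$. By conditioning and Fourier inversion, a pattern which is not resonant contributes at most $\exp(CN^{5/2}-N^3/2)$.

Put $i(b)=\lceil bJ/N\rceil$. The \emph{type} of a pattern is the array $n_{ij}=\#\{b:i(b)=i,\ j_b=j\}$. There are at most $(CN)^{CJ^2}=e^{o(N)}$ types. So there is a type which contains a resonant pattern and whose total contribution $\mathcal S$ satisfies
\begin{equation}\label{eq.type}
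|\mathcal S|\ge e^{-(K+1)N}.
\end{equation}
We fix this type, a resonant pattern $(j_b)$ in it, and a corresponding vector $a$.

\medskip\noindent\emph{Step 3: the profile of $a$.}
Put $\beta_k=|a_kw^k|$. The hypothesis on the spectrum and \eqref{eq.loc} give
\[
\max_k\beta_k\ge e^{3\eps N/4},\qquad\sup_{\mathcal D}|P_a|\le e^{\eps N/4}.
\]
Let $m=\lfloor\delta N\rfloor$, where $\delta>0$ is a small constant. For $S\subset\{1,\dots,qn'\}$ with $|S|\le m$, and for integers $l\in[0,qM_1N]$, put $\Pi_S(l)=\prod_{k\in S\setminus\{l\}}|l-k|$. This product lies between $|S|!\,2^{-|S|}/N$ and $(qM_1N)^{|S|}$. So, for small $\delta$,
\begin{equation}\label{eq.ratio}
\Pi_S(l)\le e^{\eps N/16}\,\Pi_S(l')\qquad\text{for all such }l,l'.
\end{equation}
Let $Q$ be a polynomial of degree less than $m$. Expanding it in the basis $\binom xj$ by Newton's formula, and using Cauchy's estimates for the derivatives of $P_a$ at $w$, we find
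\[
\Big|\sum_la_lw^lQ(l)\Big|\le C^me^{\eps N/4}\max_{l=0,\dots,m-1}|Q(l)| .
\]
We take $\delta$ so small that $C^m\le e^{\eps N/16}$. Write $\Xi_l=\beta_l\Pi_S(l)$. The choice $Q(x)=\prod_{j\in S\setminus\{k\}}(x-j)$ gives
\begin{equation}\label{eq.rel}
\Xi_k\le e^{3\eps N/8}\,\Pi_S(k)+\sum_{l\notin S}\Xi_l\qquad(k\in S).
\end{equation}
In particular $a$ has more than $m$ nonzero entries, since otherwise we could take its support for $S$.

Now choose $S$ of cardinality $m$ so as to maximize $\prod_{k\in S}\beta_k\prod_{k,l\in S,\,k<l}(l-k)$. Exchanging $k\in S$ with $l\notin S$ shows that $\Xi_l\le|l-k|\,\Xi_k$. Let $k_0$ maximize $\Xi_k$ over $S$. Then $\Xi_l\le CN\Xi_{k_0}$ for all $l$, so $\beta_{k_0}\ge e^{\eps N/2}$ by \eqref{eq.ratio}. Hence \eqref{eq.rel} yields $\Xi_{k_0}\le2\sum_{l\notin S}\Xi_l\le CN^2\min_{k\in S}\Xi_k$. Using \eqref{eq.ratio} once more, we conclude that
\begin{equation}\label{eq.equi}
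\max_l\Xi_l\le CN^3\min_{k\in S}\Xi_k,\qquad\min_{k\in S}\beta_k\ge e^{\eps N/2}.
\end{equation}

Along a subsequence, $N^{-1}\sum_{k\in S}\delta_{k/N}$ converges weakly to a measure $\alpha(x)\,dx$ on $[0,qM_1]$, with $0\le\alpha\le1$ and total mass $\delta$. Its potential $U(x)=\int\log|x-y|\,\alpha(y)\,dy$ is continuous. As $S$ consists of distinct integers, the contribution of the logarithmic singularity is uniformly small, and
\[
\log\Pi_S(l)=m\log N+NU(l/N)+o(N)\qquad\text{uniformly in }l.
\]
Recall that $|a|\le e^{CN}$. By \eqref{eq.equi}, along a further subsequence there is $\ell\in\R$ such that, uniformly in $l$,
\[
\frac1N\log|a_l|\le u(l/N)+o(1),\qquad u(x):=\ell-U(x)+x\log\frac1{|w|},
\]
with equality for $l\in S$. Since $u$ is continuous, it follows that
\begin{equation}\label{eq.graph}
\Big(\frac{q\,i(b)}J,\frac{j_b}J\Big)=\Big(\frac kN,u\Big(\frac kN\Big)\Big)+o(1)\qquad\text{if the block $b$ contains }k\in S .
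\end{equation}

The function $U$ is locally absolutely continuous, and $U'$ is a multiple of the Hilbert transform of $\alpha$. This transform is antisymmetric on $L^2(\R)$, so $\int u'\alpha\,dx=\delta\log(1/|w|)>0$. Hence there is a compact set $\mathcal K\subset\{u'\ne0\}$ with $\int_{\mathcal K}\alpha\,dx>0$. Every level set of $u$ meets $\mathcal K$ in a null set. By Fubini's theorem, the graph $\mathcal G$ of $u$ over $\mathcal K$ is null for $dx\otimes\mathsf e$, whatever the finite measure $\mathsf e$.

\medskip\noindent\emph{Step 4: the weight of this profile.}
Let $\varpi=(1+|x|)^{-q-1}*\kappa^2$. This weight is comparable to $(1+|x|)^{-q-1}$ and has bounded spectrum. For $1<p'<\infty$ and $|\zeta_j|\le1$, we have
\begin{equation}\label{eq.LP}
\Big\|\sum_j\zeta_j\Delta_jG\Big\|_{L^{p'}(\varpi)}\le C_{p'}\|G\|_\infty .
\end{equation}
Indeed, the multiplier satisfies Mikhlin's condition uniformly, and its kernel has uniformly bounded $L^1$ norm on $\{|x|\ge1\}$. This bounds the $L^{p'}$ norm on each unit cube, and we sum over the cubes.

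Let $\mathsf e_j=\sum_G\|\Delta_jG\|^2_{L^2(\varpi)}$, the sum being over the at most $M$ distinct functions $G_b$. Random signs in \eqref{eq.LP} give $\sum_j\mathsf e_j\le C$. So we may assume that $\sum_j\mathsf e_j\delta_{j/J}$ converges weakly to a finite measure $\mathsf e$.

Given $\tau>0$, call $(i,j)$ \emph{marked} if $(qi/J,j/J)$ lies in the closed $\tau$-neighborhood $\mathcal G_\tau$ of $\mathcal G$. Let $\mathsf e(b)$ be the sum of $\mathsf e_j$ over those $j$ for which $(i(b),j)$ is marked. By \eqref{eq.graph} and weak convergence, there is $\delta'>0$, independent of $\tau$, such that
\begin{equation}\label{eq.marked}
\liminf_N\frac1N\sum_{\text{marked}}n_{ij}>\delta',\qquad\limsup_N\frac1N\sum_b\mathsf e(b)\le2\,(dx\otimes\mathsf e)(\mathcal G_\tau)\xrightarrow[\tau\to0]{}0 .
\end{equation}

Now $\mathcal S$ is the coefficient of $\prod_{i,j}\zeta_{ij}^{n_{ij}}$ in the polynomial $\E[F\prod_bG_b^\zeta(V^b)]$, where $G_b^\zeta=\sum_j\zeta_{i(b)j}\Delta_jG_b$. By \eqref{eq.naz}, the covariance of each $V^b$ is bounded above and below. So (H) applies with a fixed exponent $p'>2$, and the density of $V^b$ is at most $C(1+|\E V^b|)^{q+1}\varpi$. By the hypothesis on $z$, the polynomial is bounded by $e^{CN}\prod_b\|G_b^\zeta\|_{L^{p'}(\varpi)}$.

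Take $|\zeta_{ij}|=R>1$ for marked pairs and $|\zeta_{ij}|=1$ for the others. The functions $\Delta_jG$ and $\Delta_{j'}G$ are orthogonal in $L^2(\varpi)$ when $|j-j'|\ge2$. So the marked part of $G_b^\zeta$ has norm at most $CR\,\mathsf e(b)^{1/2}$ in $L^2(\varpi)$. By \eqref{eq.LP}, it has norm at most $CR$ in $L^{2p'}(\varpi)$. H\"older's inequality gives $\|G_b^\zeta\|_{L^{p'}(\varpi)}\le C(1+R\,\mathsf e(b)^\theta)$ for a fixed $\theta\in(0,1)$. By Cauchy's estimates, for large $N$,
\[
|\mathcal S|\le e^{CN}R^{-\delta'N}\exp\Big(R\sum_b\mathsf e(b)^\theta\Big),
\]
with $C$ independent of $R$ and $\tau$. Choose $R$ with $\delta'\log R\ge C+K+3$. Then, by \eqref{eq.marked} and concavity, choose $\tau$ such that the last factor is at most $e^N$ for large $N$. This contradicts \eqref{eq.type}.
\end{proof}

\subsection{Superpolynomial decay}\label{sec.decay}

Fix $n_0$. Let $\chi_n$ be the indicator of the event that both $(Z_k)_{k\ge1}$ and $(Z_{n+k})_{k\ge1}$ are $n_0$-regular. By Lemma \ref{lem.reg}, $\sup_n\mathbb P(\chi_n=0)\to0$ as $n_0\to\infty$.

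\begin{prop}\label{prop.decay}
Fix $n_0$ and an integer $K\ge1$. For all $n$ and all phases $g$,
\[
\Big|\E\Big[\chi_n\prod_{k\le n}g(X_k)\Big]\Big|\le CL(g)^{-K}+Ce^{-cn}.
\]
\end{prop}

\begin{proof}
Let $N=\lfloor\min(\log L(g),n/K_1)\rfloor$, where the integer constant $K_1$ is chosen at the end. We prove the bound $Ce^{-KN}$, and we may assume that $N$ is large.

We first shorten the product. Let $\vartheta$ be the time shift. If $|F|\le1$, the Cauchy--Schwarz inequality applied to $J^{-1}\sum_{j<J}F\circ\vartheta^j$ gives van der Corput's inequality
\begin{equation}\label{eq.vdc}
|\E F|^2\le\frac1J+\frac2J\sum_{l=1}^{J-1}\big|\E[F\cdot\bar F\circ\vartheta^l]\big| .
\end{equation}
If $n>J:=\lceil e^{4KN}\rceil$, we apply it to $F=\chi_n\prod_{k\le n}g(X_k)$. The factors with $l<k\le n$ cancel, and the terms with $l\le e^{2KN}$ contribute $O(e^{-2KN})$. If $n\le J$, we simply take $l=n$. In both cases we condition on $Z=z$ with $\chi_n=1$. It then suffices to show that
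\[
\Phi:=\E\prod_{k\in I}g_k(Y_k)=O(e^{-2KN})\qquad\text{for }K_1N\le l\le\min(n,J).
\]
Here $I$ is $[1,l]$ or $[1,l]\cup[n+1,n+l]$, with $g_k=g^{z_k}$ for $k\le l$ and $g_k=\bar g^{z_k}$ for $k>n$.

By Lemma \ref{lem.gowers}, we may assume that $\sum_ID(g_k)\le CN$. The hypotheses of Lemma \ref{lem.stab} then hold with a suitable constant $K_2\ge5K$ in place of $K$. If $L(g)\le e^{N+1}$, this follows from Lemma \ref{lem.sum} applied to each interval. Otherwise $|I|\le2n\le2K_1(N+1)$, and it is trivial. So, up to an error $O(e^{-2KN})$, we may replace $Y_k$ by $Y_k+e^{-(A+1)N}\xi_k$ in $\Phi$.

Put $s=e^{-3N/4}$, $\lambda=e^{N/2}$ and
\[
\tilde g=g*\gamma_s,\qquad g_{\rm lo}=\tilde g+(g-\tilde g)*\kappa_\lambda,\qquad g_{\rm hi}=g-g_{\rm lo}.
\]
Then $|g_{\rm lo}-\tilde g|\le Cs\lambda=Ce^{-N/4}$, and $g_{\rm hi}$ has spectrum in $\{|a|\ge e^{N/2}\}$. We substitute $g=g_{\rm lo}+g_{\rm hi}$ in the first $K_1N$ factors and expand. To each term containing $g_{\rm hi}$ we apply Proposition \ref{prop.bdry}, with $q=1$, with $G_k=1$ for $k\notin I$, and with $K_1+2K$ in place of $K$. These terms contribute at most $e^{-2KN}$ in total. For the remaining term we use that $\tilde g$ is $s^{-1}$-Lipschitz, integrate in the $\xi_k$, and apply (H). This bounds it by
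\begin{equation}\label{eq.low}
\prod_{k\le K_1N}\Big(\|\tilde g(\cdot+z_k)\|_{L^p(\gamma)}+Ce^{-N/4}\Big).
\end{equation}
Since $L(g)\ge e^N$, we have $\omega(g,h)=\eps_0$ for some $|h|\le e^{-N}$. As $\E|g(x+s\xi)-\tilde g(x)|^2=1-|\tilde g(x)|^2$, two applications of \eqref{eq.shift} give
\[
\eps_0^2\le C\,\E|g(\xi'+s\xi+h)-g(\xi'+s\xi)|^2+Cs\le C\int(1-|\tilde g|^2)\,d\gamma+C(s+|h|/s).
\]
So the last integral is bounded below. By \eqref{eq.shift} again, $\|\tilde g(\cdot+x)\|_{L^p(\gamma)}\le1-c$ for $|x|\le1$, with $c$ independent of $K_1$. By (R2), the product \eqref{eq.low} is at most $2(1-c/2)^{K_1N/M_0}$. This is $O(e^{-2KN})$ if $K_1$ is large enough.
\end{proof}

\subsection{Conclusion}

Let $\nu_n$ be the law of $T_n$, and let $\hat\nu_n(t)=\E e^{itT_n}$.

\medskip\noindent\emph{Necessity.}
We have already noted that (TV) implies (A). By \eqref{eq.naz}, the law of $(X_1,\dots,X_n)$ is equivalent to the product of its marginals. If (P) fails, every $\nu_n$ is therefore singular, and (TV) fails.

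\medskip\noindent\emph{Sufficiency: preparation.}
Assume (P) and (A). By Theorem \ref{thm.adp}, we may suppose that $f$ is not a polynomial. Put $g_t=e^{itf}$ and $D(t)=D(g_t)=\E[1-\cos(t\,\square f)]$. By \eqref{eq.gap}, $\square f$ is not almost surely zero. So $D(t)\ge ct^2$ for $|t|\le\delta$, where $\delta>0$ is a small constant. If $t^*$ minimizes $D$ on a closed interval $\mathcal I$ of length $\delta$, then $4D(t)\ge D(t-t^*)$ on $\mathcal I$. Hence, uniformly in $\mathcal I$,
\begin{equation}\label{eq.int}
\int_{\mathcal I}e^{-cnD(t)}\,dt\le\frac C{\sqrt n}.
\end{equation}

Put $f_q(x)=f(x_1)+\dots+f(x_q)$. By (P), there are $q$ and a bounded set $B\subset\R^q$ of volume $|B|>0$ such that $f_q$ is bounded on $B$ and maps $\mathbf 1_B\,dx$ to a measure with bounded density. Let
\[
G_t=\mathbf 1_Be^{itf_q},\qquad\Theta_\lambda(t)=\int_{\R^q}|\hat G_t(a)|\,e^{-|a|^2/(2\lambda^2)}\,da .
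\]
For fixed $a$, the map $t\mapsto\hat G_t(a)$ is the Fourier transform of a measure dominated by that image measure. By the theorems of Plancherel and Minkowski, and by Fourier inversion,
\begin{equation}\label{eq.theta}
\int_\R\Theta_\lambda(t)^2\,dt\le C\lambda^{2q},\qquad\|G_t*\gamma_{1/\lambda}\|_\infty+\|G_t*\kappa_\lambda\|_\infty\le C\Theta_\lambda(t).
\end{equation}
Suppose that $L(g_t)\le\lambda$, and let $s=\eps_0/\lambda$. Then $\|g_t-g_t*\gamma_s\|\le3\eps_0$. If $\eps_0$ and $\delta$ are small in terms of $B$ and $f$, it follows that for $|t'-t|\le\delta$,
\begin{equation}\label{eq.eps0}
\|G_{t'}*\gamma_s\|_{L^1(dx)}\ge\Big|\int G_{t'}\,(\bar g_t*\gamma_s)^{\otimes q}\,dx\Big|\ge\frac{|B|}2 .
\end{equation}
At most $|B|/4$ of this norm comes from outside a fixed ball, so $\Theta_{\lambda/\eps_0}(t')\ge c$. Cut $\R$ into consecutive intervals $\mathcal I$ of length $\delta$. By \eqref{eq.theta}, at most $C\lambda^{2q}$ of them contain a point with $L(g_t)\le\lambda$. Therefore
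\begin{equation}\label{eq.count}
\sum_{\mathcal I}\sup_{t\in\mathcal I}L(g_t)^{-K}<\infty\qquad\text{for }K=2q+1 .
\end{equation}

We shall pass from Fourier transforms to total variation through the following consequence of Plancherel's theorem, valid for any signed measure $\nu$:
\begin{equation}\label{eq.L2}
\|\nu\|_{\rm TV}\le\Big(R\sqrt n\int|\hat\nu|^2\,dt\Big)^{1/2}+|\nu|\big(\{|x|>R\sqrt n\}\big).
\end{equation}

\medskip\noindent\emph{Sufficiency: large frequencies.}
Fix $n_0$ and cut $(X_1,\dots,X_n)$ into consecutive blocks of length $q$. Let $\nu_n'$ be the law of $T_n$ restricted to the event that $\chi_n=1$ and at least two complete blocks lie in $B$. When $\chi_n=1$ and $n$ is large, (R1) shows that at least half of the blocks lie in $B$ with conditional probability at least $c$ each, given $Z$. By (H) and a union bound, the requirement on the blocks thus removes a mass $O(e^{-cn})$. So \eqref{eq.gowers} and Proposition \ref{prop.decay} give, for some $c_2>0$,
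\[
|\hat\nu_n'|\le a_n+b_n,\qquad a_n(t):=\min\big(e^{-cnD(t)},CL(g_t)^{-K}\big),\qquad b_n:=\min\big(|\hat\nu_n'|,Ce^{-c_2n}\big).
\]
Since $a_n^2\le CL(g_t)^{-K}e^{-cnD(t)}$, \eqref{eq.int} and \eqref{eq.count} show that $\sup_n\sqrt n\int_{|t|\ge\lambda}a_n^2\,dt\to0$ as $\lambda\to\infty$.

To treat $b_n$, we decompose according to the first two blocks that lie in $B$. Given $Z$, this produces at most $n^2$ expectations of products of functions of the blocks. Two of these functions equal $G_t$. Each of the others is $e^{itf_q}$, or $e^{itf_q}-G_t$, or the unimodular factor of the last, incomplete block. By \eqref{eq.naz}, we can split off from $(Y_k)_{k\le n+q}$ an independent white noise of standard deviation $e^{-Cn}$. So $|\hat\nu_n'|\le Cn^2\Theta_{e^{Cn}}^2$, and \eqref{eq.theta} gives $\int|\hat\nu_n'|\,dt\le e^{C_2n}$ for some $C_2$.

Next let $\eps\le c_2/(4q)$ be a small constant. We split both copies of $G_t$ into $G_t*\kappa_{e^{\eps n}}$ and a remainder. Proposition \ref{prop.bdry}, with $N=n$ and $s=0$, applies to every term containing a remainder. For large $n$ and all $t$, we obtain
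\[
|\hat\nu_n'(t)|\le Cn^2\Theta_{e^{\eps n}}(t)^2+e^{-2C_2n}.
\]
Consequently
\[
\int b_n^2\,dt\le Cn^2e^{-c_2n}\int\Theta_{e^{\eps n}}^2\,dt+e^{-2C_2n}\int|\hat\nu_n'|\,dt\le Cn^2e^{-c_2n/2}+e^{-C_2n}.
\]
We apply \eqref{eq.L2} to $\nu_n'-\nu_n'*\kappa_\lambda$, whose Fourier transform vanishes on $[-\lambda,\lambda]$, and we use the tightness of $T_n/\sqrt n$. Letting $n$, $\lambda$, $R$ and $n_0$ tend to infinity in this order, we get
\begin{equation}\label{eq.A}
\lim_{\lambda\to\infty}\limsup_{n\to\infty}\|\nu_n-\nu_n*\kappa_\lambda\|_{\rm TV}=0 .
\end{equation}

\medskip\noindent\emph{Sufficiency: bounded frequencies.}
Fix $\lambda$. Let $\nu_n''$ be the law of $T_n$ restricted to the event that $Z$ satisfies (R2) at time $n$. By Lemma \ref{lem.reg} and \eqref{eq.gowers},
\begin{equation}\label{eq.second}
\|\nu_n-\nu_n''\|_{\rm TV}\to0,\qquad|\hat\nu_n''(t)|\le e^{-cnD(t)} .
\end{equation}
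If $D(t_0)=0$, then $D(t_0+t)=D(t)$ for all $t$. So the zeros of the continuous function $D$ are isolated, and $D$ grows quadratically near each of them. Let $t_0$ be such a zero, and let $t_n=t_0+y/\sqrt n$ with $y$ fixed.

If $t_0=0$, then $\hat\nu_n(t_n)\to e^{-\sigma^2y^2/2}$ by Theorem \ref{thm.bm}. Suppose that $t_0\ne0$. For fixed $l$, the pair $((X_k)_{k\le l},(X_{n+k})_{k\le l})$ converges in total variation to a pair of independent copies, since its covariance converges to a nondegenerate limit. So \eqref{eq.vdc}, applied to $F=e^{it_nT_n}$, gives for every $J$
\[
\limsup_{n\to\infty}|\hat\nu_n(t_n)|^2\le\frac1J+\frac2J\sum_{l=1}^{J-1}|\hat\nu_l(t_0)|^2 .
\]
By (A), it follows that $\hat\nu_n(t_n)\to0$. Dominated convergence in $y$, near each of the finitely many zeros in $[-2\lambda,2\lambda]$, now yields
\[
\sqrt n\int\big|\hat\nu_n''(t)\hat\kappa(t/\lambda)-e^{-n\sigma^2t^2/2}\big|^2\,dt\to0 .
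\]
By \eqref{eq.L2}, $\|\nu_n*\kappa_\lambda-\gamma_{\sigma\sqrt n}\|_{\rm TV}\to0$. Together with \eqref{eq.A} and $\var S_n(f)\to\sigma^2$, this proves (TV).

\medskip\noindent\emph{When {\rm(A)} fails.}
Suppose that $\hat\nu_n(t)\not\to0$ for some $t\ne0$. The estimates \eqref{eq.second} use neither (P) nor (A), so $D(g_t)=0$. This means that
\[
g_t(x)=\prod_{v\ne0}g_t(x+v\cdot h)^{(-1)^{|v|+1}}\qquad\text{for almost all }(x,h)\in\R\times\R^r .
\]
Averaging over $h\in[0,1]^r$ shows that $g_t$ agrees almost everywhere with a continuous function, which we write as $e^{itP}$ with $P$ continuous. The $r$-th differences of $tP$ are continuous, take values in $2\pi\Z$ and vanish at $h=0$. So they vanish identically, and $P$ is a polynomial. Moreover $f-P\in(2\pi/t)\Z$ almost everywhere.

Suppose that $\var\sum_{k\le n}P(X_k)\to\infty$. The standardized sums lie in a fixed finite sum of Wiener chaoses, so by hypercontractivity all their limits in law have variance one. By \cite[Theorem 3.1]{NP13}, a sequence in such a sum of chaoses which converges in law to a nonconstant limit converges in total variation, and the limit has a density. The Riemann--Lebesgue lemma, applied along subsequences, then gives $\hat\nu_n(t)=\E\exp(it\sum_{k\le n}P(X_k))\to0$, a contradiction. Thus \eqref{eq.exc} holds, and Theorem \ref{thm.main} is proved.\qed

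\section{Arbitrary spectral measures}\label{sec.sing}

We return to the normalization $\var X_k=1$ and prove Theorem \ref{thm.sing}. We may assume that $p<2$ and, by Theorem \ref{thm.adp}, that $f$ is not a polynomial. Since $\rho(k)\to0$, we have $\max_{k\ne0}|\rho(k)|<1$, so $\sum_k\rho(k)^m\to1$ as $m\to\infty$. Fix $m>d$ with $b:=m!\,c_m\sum_{k\in\Z}\rho(k)^m\ne0$, and put
\[
W_k=\sum_{j\le n}\rho(k-j)H_{m-1}(X_j),\qquad\Gamma_n(u)=\frac1n\sum_{k\le n}u(X_k)W_k .
\]
For bounded $\varphi$ with a bounded continuous derivative, Gaussian integration by parts gives
\begin{equation}\label{eq.ibp}
\E[\varphi(S_n(f))\,S_n(H_m)]=\E[\varphi'(S_n(f))\,\Gamma_n(f')].
\end{equation}

We claim that $\Gamma_n(f')\to b$ in $L^1$. Let $\Pi$ be the Hermite projection on the polynomials of degree less than $2m+d$. For $l\ge d$, the variable $lm\,\Gamma_n(H_{l-1})$ is the scalar product of the Malliavin derivatives of $S_n(H_l)$ and $S_n(H_m)$. Its variance tends to zero, see \cite[Lemma 6.2.1 and the proof of Theorem 7.2.4]{NPbook}. Computing the means, we get $\Gamma_n(\Pi f')\to b$ in $L^2$.

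It remains to bound $\Gamma_n(\tilde u)$, where $\tilde u=u-\Pi u$. Since $\rho^{m-1}\in\ell^1$, we have $\E W_k^2\le C\sum_{|j|\le n}\rho(j)^2\le Cn^{1-2/d}$. By hypercontractivity and H\"older's inequality, for any fixed $p_0>1$,
\[
\|\Gamma_n(\tilde u)\|_1\le Cn^{1/2-1/d}\|u\|_{L^{p_0}(\gamma)} .
\]
For $k\ne l$, $\E[W_kW_l\mid X_k,X_l]$ is a polynomial in $(X_k,X_l)$ of degree at most $2m-2$, with coefficients $O(n^{1-2/d})$. For $j\le2m-2$, the function $x^j\tilde u(x)$ has Hermite rank at least $d$. So, for any fixed $p_1>2$,
\[
\big|\E[\tilde u(X_k)\tilde u(X_l)W_kW_l]\big|\le Cn^{1-2/d}\,|\rho(k-l)|^d\,\|u\|^2_{L^{p_1}(\gamma)} .
\]
For $k=l$ the same bound follows from H\"older's inequality. Summing, we get $\|\Gamma_n(\tilde u)\|_1\le Cn^{-1/d}\|u\|_{L^{p_1}(\gamma)}$. By the Riesz--Thorin theorem, with $p_0$ close to $1$ and $p_1$ close to $2$, for every $\eps>0$,
\[
\|\Gamma_n(\tilde u)\|_1\le C_\eps\,n^{1/p-1/2-1/d+\eps}\|u\|_{L^p(\gamma)} .
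\]
Since $p>2d/(d+2)$, the exponent is negative for small $\eps$. Taking $u=f'$ proves the claim.

We finish by smoothing, as in \cite{NP13}. For continuous $\psi$ with $|\psi|\le1$ and for $s>0$, let $\varphi(x)=\E\int_{x+s\xi}^x\psi(y)\,dy$. Then $|\varphi|\le s$ and $\varphi'=\psi-\psi*\gamma_s$. By \eqref{eq.ibp} and the claim,
\[
\limsup_{n\to\infty}d_{\rm TV}\big(S_n(f),S_n(f)+s\xi\big)\le Cs .
\]
By Theorem \ref{thm.bm} and Scheff\'e's lemma, $S_n(f)+s\xi$ converges in total variation to $\mathcal N(0,\sigma^2+s^2)$. Letting $s\to0$ gives (TV).\qed

\end{document}
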